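\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\Wn}{\mathcal{W}_{n}}

\begin{document}

\title{On Size and Power of Autocorrelation Robust Tests:\\
A Proof from One Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Autocorrelation robust tests are meant to keep inference on regression
coefficients reliable when the disturbances are serially correlated. The main
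theorem of Preinerstorfer and P\"{o}tscher (2016) gives checkable conditions
under which such a test nevertheless has size one or nuisance-infimal power
zero. We give a short and self-contained proof of the entire theorem. Up to a
null set, the rejection region is described by the sign of a homogeneous
Lipschitz function. Together with the boundedness of the univariate normal
density, this yields one explicit inequality for the rejection probability,
from which the size and power statements are read off. The inequality also
provides a rate of convergence and settles cases on which the theorem is
silent. In addition we recover the corresponding results for heteroskedastic
disturbances and for general F-type tests.

\medskip
AMS Mathematics Subject Classification 2020: 62F03, 62J05, 62F35, 62M10

Keywords: Size distortion, power deficiency, autocorrelation,
heteroskedasticity, HAC, Lipschitz function
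\end{abstract}

\section{Introduction}

Restrictions on the coefficients of a time series regression are routinely
tested with a Wald statistic that is standardized by a nonparametric long-run
variance estimator; see \citet{NW87}, \citet{A91}, and \citet{KVB00}. The
justification for these tests is asymptotic. Their finite-sample behavior was
analyzed by \citet{PP16}, henceforth PP, whose central result is their
Theorem 3.3. It assumes that the covariance model contains all stationary
Gaussian autoregressions of order one. It then lists three conditions on
observable quantities, two of which force the size to be $1$, while the third
forces the nuisance-infimal power to be $0$ at every alternative.

PP derive the theorem from the weak convergence of the distribution of the
data to a singular normal law as the autoregressive coefficient tends to
$\pm 1$. Since the test statistic is discontinuous, this requires the
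Portmanteau theorem and an analysis of the boundary of a suitably modified
rejection region (their Lemma E.1 and Theorem 5.7). If the variance estimator
vanishes on the support of the limit law, as it does in the location model,
the statistic has to be redefined to be infinite on a null set and shown to
be lower semicontinuous at the relevant points (their Corollary 5.17). The
power statements need a second passage to the limit, this time in total
variation. Their Lemmata 3.1, 5.15, A.1, and F.1 supply the necessary
invariance and continuity properties.

The proof given here dispenses with the Portmanteau theorem, the
semicontinuity argument, and the limit in total variation. We write the
statistic as a maximum of squared $t$-ratios and replace each ratio by a
\emph{difference}. The resulting function $h$ defines the same test, but is
homogeneous and Lipschitz on the \emph{entire} sample space, so that points
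at which the variance estimator is singular need no separate treatment. Now
split the error vector as $\mathbf{g}z+\mathbf{V}$, where $z$ is a fixed
vector and $\mathbf{g}$ is standard normal and independent of $\mathbf{V}$.
The decision of the test is then dictated by the sign of $h(z)$ unless
$\mathbf{g}$ falls into an interval of length proportional to
$\|\mathbf{V}\|$. Bounding the probability of that interval gives an
inequality that holds under the null and the alternative alike, and that
covers the three cases of the theorem at once.

We turn to the related literature. The use of autoregressive coefficients
near $\pm 1$ and of large error variances is taken from PP, as are the
factorization (\ref{fact}) below and the argument that the variance estimator
is almost everywhere nonsingular. For the uncorrected $F$-test, which is a
ratio of two quadratic forms, limiting null rejection probabilities were
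computed directly by \citet{K89}, \citet{KKB90}, and \citet{BM00}. Expressing
a Wald-type statistic as a maximum over contrasts goes back to \citet{R53}
and \citet{S53}, and clearing the denominator of a ratio is an equally old
device, cf.\ \citet{F54}. Our contribution is the observation that these two
devices make the robust test Lipschitz, and the inequality that results. The
negative results of PP have since been extended to prewhitened estimators
\citep{P17}, to further covariance structures \citep{PP19}, and to bootstrap
tests \citep{PP23}; conditions for size control are given in \citet{PP18}.
These extensions build on the general results in PP, and we are not aware of
an earlier proof of the theorem along the present lines.

Section \ref{frame} fixes the notation. Section \ref{auto} states the theorem
and the inequality, and Appendix \ref{appA} contains the complete proof.
Sections \ref{het} and \ref{gen}, which are not needed for that proof,
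recover Theorem 4.2 and Corollary 5.17 of PP. The other results of PP, such
as those on genericity and on adjusted tests, are not our subject. No result
of PP is invoked in any of the proofs.

\section{The Testing Framework}\label{frame}

The model is
\[
\mathbf{Y}=X\beta+\mathbf{U},\qquad \mathbf{U}\sim N(0,\sigma^{2}\Sigma),
\]
with a fixed $n\times k$ matrix $X$ of rank $k$, $1\leq k<n$. The unknown
parameters are $\beta\in\mathbb{R}^{k}$, $\sigma\in(0,\infty)$, and
$\Sigma\in\CC$, where the covariance model $\CC$ is a given set of symmetric
positive definite matrices. We write $P_{\mu,\sigma^{2}\Sigma}$ for the law
of $\mathbf{Y}$ when $X\beta=\mu$. Given a $q\times k$ matrix $R$ of rank
$q\geq 1$ and a vector $r\in\mathbb{R}^{q}$, the null hypothesis and the
alternative restrict $\mu$ to
\[
\M_{0}=\{X\beta:R\beta=r\}\qquad\text{and}\qquad
\M_{1}=\{X\beta:R\beta\neq r\},
\]
respectively, and leave $\sigma$ and $\Sigma$ free. The size of a test is the
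supremum of its null rejection probabilities. The test is biased if some
rejection probability under the alternative is smaller than the size.

Put $\hat{\beta}(y)=(X'X)^{-1}X'y$, $\hat{u}(y)=y-X\hat{\beta}(y)$, and
\[
A=R(X'X)^{-1}X',\qquad
B(y)=A\diag\bigl(\hat{u}_{1}(y),\ldots,\hat{u}_{n}(y)\bigr).
\]
Thus $Ay=R\hat{\beta}(y)$, and $B$ is a linear map that vanishes on
$\spn(X)$. Consequently,
\begin{equation}
R\hat{\beta}(\mu_{0}+u)-r=Au\quad\text{and}\quad B(\mu_{0}+u)=B(u)
\qquad\text{for }\mu_{0}\in\M_{0},\ u\in\Rn.  \label{shift}
\end{equation}
The Euclidean norm is $\|\cdot\|$, the standard basis vectors of $\Rn$ are
$e_{i}(n)$, and we set $e_{+}=(1,\ldots,1)'$ and
$e_{-}=(-1,1,\ldots,(-1)^{n})'$. Null sets are understood with respect to
Lebesgue measure.

\section{Size and Power in Regression Models with Autocorrelated
Disturbances}\label{auto}

\subsection{The test and the theorem}

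Let $x_{t\cdot}$ be the $t$-th row of $X$. For weights $w(j,n)$, $|j|<n$, the
weighted autocovariance estimator and the associated variance estimator are
\begin{align*}
\hat{\Psi}_{w}(y)&=n^{-1}\sum_{t,s=1}^{n}w(t-s,n)\,\hat{u}_{t}(y)
\hat{u}_{s}(y)\,x_{t\cdot}'x_{s\cdot},\\
\hat{\Omega}_{w}(y)&=nR(X'X)^{-1}\hat{\Psi}_{w}(y)(X'X)^{-1}R'.
\end{align*}
In terms of the matrix $\Wn=(w(t-s,n))_{t,s=1}^{n}$ this reads
\begin{equation}
\hat{\Omega}_{w}(y)=B(y)\Wn B(y)'.  \label{fact}
\end{equation}
The test statistic is
\begin{equation}
T(y)=(R\hat{\beta}(y)-r)'\hat{\Omega}_{w}^{-1}(y)(R\hat{\beta}(y)-r)
\label{stat}
\end{equation}
if $\hat{\Omega}_{w}(y)$ is nonsingular, and $T(y)=0$ otherwise. A critical
value $C\in(0,\infty)$ is fixed throughout, and the rejection region is
$W(C)=\{y:T(y)\geq C\}$. The following three assumptions are those of PP.

\begin{assumption}\label{A1}
For each $\rho\in(-1,1)$ the matrix
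$\Lambda(\rho)=(\rho^{|t-s|})_{t,s=1}^{n}$ belongs to $\CC$.
\end{assumption}

\begin{assumption}\label{A2}
The matrix $\Wn$ does not depend on the data, has unit diagonal, and is
symmetric and positive definite.
\end{assumption}

\begin{assumption}\label{A3}
The columns of $A$ with index in $I=\{i:e_{i}(n)\notin\spn(X)\}$ span
$\mathbb{R}^{q}$.
\end{assumption}

By (\ref{shift}) and (\ref{fact}), the conditions in the theorem do not
depend on the choice of $\mu_{0}^{\ast}$.

\begin{theorem}[Theorem 3.3 of PP]\label{main}
Let Assumptions \ref{A1}--\ref{A3} hold, and let $e\in\{e_{+},e_{-}\}$ and
$\mu_{0}^{\ast}\in\M_{0}$.
\begin{enumerate}
\item If $\rank B(e)=q$ and $T(\mu_{0}^{\ast}+e)>C$, then
\begin{equation}
\sup_{\Sigma\in\CC}P_{\mu_{0},\sigma^{2}\Sigma}(W(C))=1
\qquad\text{for all }\mu_{0}\in\M_{0},\ \sigma>0,  \label{c1}
\end{equation}
so that the test has size one.

\item If $\rank B(e)=q$ and $T(\mu_{0}^{\ast}+e)<C$, then
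\begin{align}
\inf_{\Sigma\in\CC}P_{\mu_{0},\sigma^{2}\Sigma}(W(C))&=0
\qquad\text{for all }\mu_{0}\in\M_{0},\ \sigma>0,  \label{c2}\\
\inf_{\mu_{1}\in\M_{1}}\inf_{\Sigma\in\CC}
P_{\mu_{1},\sigma^{2}\Sigma}(W(C))&=0
\qquad\text{for all }\sigma>0,  \label{c3}\\
\inf_{\sigma>0}\inf_{\Sigma\in\CC}P_{\mu_{1},\sigma^{2}\Sigma}(W(C))&=0
\qquad\text{for all }\mu_{1}\in\M_{1}.  \label{c4}
\end{align}
The test has infimal power zero and is biased.

\item If $B(e)=0$ and $R\hat{\beta}(e)\neq 0$, then the conclusion of Part 1
holds.
\end{enumerate}
\end{theorem}

\subsection{An inequality for the rejection probability}

For $u\in\Rn$ define
\begin{equation}
h(u)=\max_{v\in\mathbb{R}^{q},\,\|v\|=1}
\Bigl\{|v'Au|-\sqrt{C}\,\bigl\|\Wn^{1/2}B(u)'v\bigr\|\Bigr\},  \label{h}
\end{equation}
and set
\[
L=\max_{\|u\|=\|v\|=1}
\Bigl\{|v'Au|+\sqrt{C}\,\bigl\|\Wn^{1/2}B(u)'v\bigr\|\Bigr\}<\infty .
\]
At the data point $y=\mu_{0}+u$, the number $h(u)$ is the largest margin by
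which a contrast $|v'(R\hat{\beta}(y)-r)|$ exceeds $\sqrt{C}$ times its
estimated standard error. What makes $h$ convenient is that both terms in
(\ref{h}) are seminorms in $u$.

\begin{lemma}\label{lem}
Let Assumptions \ref{A2} and \ref{A3} hold, and let $\mu_{0}\in\M_{0}$.
\begin{enumerate}
\item $h(\alpha u)=|\alpha|h(u)$ and
$|h(u)-h(\tilde{u})|\leq L\|u-\tilde{u}\|$ for all $\alpha\in\mathbb{R}$ and
$u,\tilde{u}\in\Rn$.
\item If $\rank B(u)=q$, which is the case for almost every $u$, then $h(u)$
has the same sign (positive, zero, or negative) as $T(\mu_{0}+u)-C$.
\item If $B(u)=0$, then $h(u)=\|R\hat{\beta}(u)\|$.
\end{enumerate}
\end{lemma}

Hence Parts 1 and 3 of the theorem are both instances of $h(e)>0$, and in
Part 2 we have $h(e)<0$. The next result says that the test almost always
follows the sign of $h(z)$ if the direction $z$ carries nearly all of the
variance and the mean is close to the null hypothesis relative to $\sigma$.

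\begin{proposition}\label{prop}
Let Assumptions \ref{A2} and \ref{A3} hold. Let $\Sigma$ be symmetric and
positive definite, and let $z\in\Rn$ be such that $\Sigma-zz'$ is nonnegative
definite and $h(z)\neq 0$. Then for all $\mu\in\spn(X)$, $\mu_{0}\in\M_{0}$,
and $\sigma>0$,
\begin{equation}
\bigl|P_{\mu,\sigma^{2}\Sigma}(W(C))-\mathbf{1}\{h(z)>0\}\bigr|
\leq\frac{L}{|h(z)|}
\left(\frac{\|\mu-\mu_{0}\|^{2}}{\sigma^{2}}+\tr(\Sigma-zz')\right)^{1/2}.
\label{key}
\end{equation}
\end{proposition}

Theorem \ref{main} is obtained by taking $\Sigma=\Lambda(\rho)$ and letting
$z$ be its first column $z_{\rho}$.

\begin{remark}
(i) The proof of Theorem \ref{main} uses its conditions only through the sign
of $h(e)$. Thus (\ref{c1}) holds whenever $h(e)>0$, whatever the rank of
$B(e)$; see Example \ref{ex}.

(ii) We have
$\tr(\Lambda(\rho)-z_{\rho}z_{\rho}')=\sum_{j=1}^{n-1}(1-\rho^{2j})
\leq n(n-1)(1-|\rho|)$. If $h(e_{\pm})\neq 0$, the null rejection probability
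therefore differs from its limit by $O((1-|\rho|)^{1/2})$ as
$\rho\to\pm 1$. This order cannot be improved in general. For $n=2$,
$X=e_{+}$, $R=1$, and $\mathcal{W}_{2}=I_{2}$, the statistic equals
$2(\mathbf{u}_{1}+\mathbf{u}_{2})^{2}/(\mathbf{u}_{1}-\mathbf{u}_{2})^{2}$
under the null, where $\mathbf{U}=(\mathbf{u}_{1},\mathbf{u}_{2})'$. This is a
multiple of a squared Cauchy variable, and the acceptance probability is
$(2/\pi)\arctan\sqrt{C(1-\rho)/(2+2\rho)}$.
\end{remark}

\begin{example}\label{ex}
\textit{(A case of intermediate rank)} Let $n=4$ and $R=I_{2}$, let $X$ have
the columns $(1,1,0,0)'$ and $(0,0,-1,1)'$, and let Assumptions \ref{A1} and
\ref{A2} hold. Assumption \ref{A3} is satisfied because $I=\{1,2,3,4\}$. Here
$A=X'/2$, $\hat{u}(e_{+})=(0,0,1,1)'$, and $\hat{u}(e_{-})=(-1,1,0,0)'$. Both
$B(e_{+})$ and $B(e_{-})$ have rank $1$ while $q=2$, so no part of Theorem
\ref{main} applies. However, $v=(1,0)'$ satisfies $v'Ae_{+}=1$ and
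$B(e_{+})'v=0$. Hence $h(e_{+})\geq 1$, and the size is one for every $C$.
\end{example}

\section{Size and Power in Regression Models with Heteroskedastic
Disturbances}\label{het}

The usual heteroskedasticity robust variance estimators have the form
\[
\hat{\Omega}_{Het}(y)
=A\diag\bigl(d_{1}\hat{u}_{1}^{2}(y),\ldots,d_{n}\hat{u}_{n}^{2}(y)\bigr)A'
\]
with constants $d_{i}>0$. This is (\ref{fact}) with
$\diag(d_{1},\ldots,d_{n})$ in place of $\Wn$, and so the same inequality
applies.

\begin{theorem}[Theorem 4.2 of PP]\label{thmhet}
Let Assumption \ref{A3} hold, and let $\CC$ contain every positive definite
diagonal matrix of trace one. If $T$ is formed with $\hat{\Omega}_{Het}$
instead of $\hat{\Omega}_{w}$, then Parts 1--3 of Theorem \ref{main} hold for
each $e\in\{e_{1}(n),\ldots,e_{n}(n)\}$.
\end{theorem}

\section{General Covariance Models and General $F$-type Tests}\label{gen}

For estimators that are merely continuous and equivariant the Lipschitz
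property, and with it the explicit bound, need not hold. The analogue of $h$
is still continuous, though. This suffices to run the concentration argument
of PP in almost sure form, again without boundaries, semicontinuity, or total
variation.

\begin{assumption}\label{A4}
There is a closed null set $N\subseteq\Rn$ on whose complement an
$\mathbb{R}^{k}$-valued estimator $\check{\beta}$ and a symmetric
$q\times q$ matrix-valued estimator $\check{\Omega}$ are defined and
continuous. For $y\notin N$, $\alpha\neq 0$, and $\gamma\in\mathbb{R}^{k}$ we
have $\alpha y+X\gamma\notin N$,
\[
\check{\beta}(\alpha y+X\gamma)=\alpha\check{\beta}(y)+\gamma,
\qquad\text{and}\qquad
\check{\Omega}(\alpha y+X\gamma)=\alpha^{2}\check{\Omega}(y).
\]
The set $N^{\ast}=N\cup\{y\notin N:\det\check{\Omega}(y)=0\}$ is a null set.
\end{assumption}

In this section $T$ is zero on $N^{\ast}$ and is given elsewhere by
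(\ref{stat}) with $\check{\beta}$ and $\check{\Omega}$ in place of
$\hat{\beta}$ and $\hat{\Omega}_{w}$.

\begin{theorem}[Corollary 5.17 of PP]\label{thmgen}
Let Assumption \ref{A4} hold and let $\mu_{0}^{\ast}\in\M_{0}$. Suppose that
$\Sigma_{m}\in\CC$ converges to a singular matrix $\bar{\Sigma}$, and let
``almost every $z$'' refer to Lebesgue measure on $\spn(\bar{\Sigma})$.
\begin{enumerate}
\item If $z\notin N^{\ast}$ and $T(\mu_{0}^{\ast}+z)>C$ for almost every $z$,
then (\ref{c1}) holds.
\item If $z\notin N^{\ast}$ and $T(\mu_{0}^{\ast}+z)<C$ for almost every $z$,
then (\ref{c2})--(\ref{c4}) hold, and the test is biased unless its size is
zero.
\item If $\check{\Omega}$ is nonnegative definite outside $N$, and if
$z\notin N$, $\check{\Omega}(z)=0$, and $R\check{\beta}(z)\neq 0$ for almost
every $z$, then (\ref{c1}) holds.
\end{enumerate}
\end{theorem}

\appendix

\section{Appendix: Proofs for Section \ref{auto}}\label{appA}

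\textbf{Proof of Lemma \ref{lem}:} (1) Fix a unit vector $v$. Because $B$ is
linear, $p(u)=|v'Au|$ and $s(u)=\sqrt{C}\|\Wn^{1/2}B(u)'v\|$ are seminorms.
Hence $(p-s)(\alpha u)=|\alpha|(p-s)(u)$ and
\[
|(p-s)(u)-(p-s)(\tilde{u})|\leq p(u-\tilde{u})+s(u-\tilde{u})
\leq L\|u-\tilde{u}\|.
\]
Both properties are preserved on taking the maximum over $v$.

(2) For $i\in I$ the linear form $\hat{u}_{i}(\cdot)$ is not identically
zero. Outside finitely many hyperplanes, the columns of $B(u)$ with index in
$I$ are thus nonzero multiples of those of $A$, and $\rank B(u)=q$ by
Assumption \ref{A3}. Whenever $\rank B(u)=q$, the matrix $B(u)\Wn B(u)'$ is
positive definite, and (\ref{shift}), (\ref{fact}), and the Cauchy--Schwarz
inequality give
\[
\sqrt{T(\mu_{0}+u)}=\max_{\|v\|=1}\frac{|v'Au|}{\|\Wn^{1/2}B(u)'v\|}.
\]
For each $v$, this ratio minus $\sqrt{C}$ has the same sign as the expression
in braces in (\ref{h}). Since both maxima are attained, the claim follows.

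(3) If $B(u)=0$, then $h(u)=\max_{\|v\|=1}|v'Au|=\|Au\|$. $\blacksquare$

\medskip\noindent
\textbf{Proof of Proposition \ref{prop}:} Put $\delta=(\mu-\mu_{0})/\sigma$,
and let $\mathbf{g}\sim N(0,1)$ and $\mathbf{V}\sim N(\delta,\Sigma-zz')$ be
independent. Then $\mu_{0}+\sigma(\mathbf{g}z+\mathbf{V})$ has the law
$P_{\mu,\sigma^{2}\Sigma}$, which possesses a density. Parts 1 and 2 of Lemma
\ref{lem} therefore give
\begin{equation}
P_{\mu,\sigma^{2}\Sigma}(W(C))
=\Pr\bigl(h(\mathbf{g}z+\mathbf{V})\geq 0\bigr).  \label{rep}
\end{equation}
By Part 1 of that lemma,
\[
\bigl|h(\mathbf{g}z+\mathbf{V})-|\mathbf{g}|h(z)\bigr|\leq L\|\mathbf{V}\|.
\]
So $h(\mathbf{g}z+\mathbf{V})$ has the same sign as $h(z)$ unless
$|\mathbf{g}|\leq L\|\mathbf{V}\|/|h(z)|$, and the probability of this event
bounds the left-hand side of (\ref{key}). The density of $\mathbf{g}$ is less
than $1/2$, whence $\Pr(|\mathbf{g}|\leq t)\leq t$ for $t\geq 0$. By
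independence the event has probability at most
$L\,\mathbb{E}\|\mathbf{V}\|/|h(z)|$. Finally,
$(\mathbb{E}\|\mathbf{V}\|)^{2}\leq\mathbb{E}\|\mathbf{V}\|^{2}
=\|\delta\|^{2}+\tr(\Sigma-zz')$. $\blacksquare$

\medskip\noindent
\textbf{Proof of Theorem \ref{main}:} By Lemma \ref{lem} we have $h(e)>0$ in
Parts 1 and 3, and $h(e)<0$ in Part 2. Let
$z_{\rho}=(1,\rho,\ldots,\rho^{n-1})'$. The matrix
$\Lambda(\rho)-z_{\rho}z_{\rho}'$ is nonnegative definite, being the
covariance matrix of $\mathbf{U}-\mathbf{u}_{1}z_{\rho}$ when
$\mathbf{U}\sim N(0,\Lambda(\rho))$ has first coordinate $\mathbf{u}_{1}$.
Let $\rho\to 1$ if $e=e_{+}$, and $\rho\to-1$ if $e=e_{-}$. Then the trace
$n-\|z_{\rho}\|^{2}$ of this matrix tends to $0$. Moreover, $z_{\rho}$ tends
to $e$ or to $-e$, so that $h(z_{\rho})\to h(e)\neq 0$. Thus (\ref{key})
yields, for all $\mu\in\spn(X)$, $\mu_{0}\in\M_{0}$, and $\sigma>0$,
\begin{equation}
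\inf_{\Sigma\in\CC}
\bigl|P_{\mu,\sigma^{2}\Sigma}(W(C))-\mathbf{1}\{h(e)>0\}\bigr|
\leq\frac{L\,\|\mu-\mu_{0}\|}{\sigma\,|h(e)|}.  \label{all}
\end{equation}
Setting $\mu=\mu_{0}$ proves Parts 1 and 3 as well as (\ref{c2}). For
$\mu_{1}\in\M_{1}$, setting $\mu=\mu_{0}+t(\mu_{1}-\mu_{0})\in\M_{1}$ and
letting $t\downarrow 0$ proves (\ref{c3}), while setting $\mu=\mu_{1}$ and
letting $\sigma\to\infty$ proves (\ref{c4}).

Biasedness follows from (\ref{c4}) once the size is known to be positive.
Choose $\gamma$ with $R\gamma\neq 0$. Then $h(X\gamma)=\|R\gamma\|>0$ by Part
3 of Lemma \ref{lem}. Hence $\{h>0\}$ is a nonempty open set, and by
(\ref{rep}) the null rejection probabilities considered above are positive.
$\blacksquare$

\section{Appendix: Proofs for Sections \ref{het} and \ref{gen}}

\textbf{Proof of Theorem \ref{thmhet}:} Appendix \ref{appA} uses the form of
the variance estimator only through (\ref{fact}) with a fixed symmetric
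positive definite $\Wn$. We may therefore take
$\Wn=\diag(d_{1},\ldots,d_{n})$. For $e=e_{i}(n)$ apply (\ref{key}) to a
positive definite diagonal $\Sigma$ of trace one and to
$z=\Sigma_{ii}^{1/2}e$. The matrix $\Sigma-zz'$ is nonnegative definite with
trace $1-\Sigma_{ii}$. Letting $\Sigma_{ii}\to 1$ gives (\ref{all}), and the
rest of the preceding proof is unchanged. $\blacksquare$

\medskip\noindent
\textbf{Proof of Theorem \ref{thmgen}:} By Assumption \ref{A4}, for
$u\notin N^{\ast}$, $\mu_{0}\in\M_{0}$, and $\sigma>0$ we have
$\mu_{0}+\sigma u\notin N^{\ast}$ and
\[
T(\mu_{0}+\sigma u)
=(R\check{\beta}(u))'\check{\Omega}^{-1}(u)R\check{\beta}(u)=:T_{0}(u).
\]
In Parts 1 and 2 let $f=T_{0}-C$ on $O=\Rn\setminus N^{\ast}$. In Part 3 let
\[
f(u)=\max_{\|v\|=1}\Bigl\{|v'R\check{\beta}(u)|
-\bigl(Cv'\check{\Omega}(u)v\bigr)^{1/2}\Bigr\}
\qquad\text{on }O=\Rn\setminus N.
\]
In each case $O$ is open, $f$ is continuous on $O$, and $f$ has the sign of
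$T_{0}-C$ outside $N^{\ast}$ (in Part 3 by the Cauchy--Schwarz argument of
Lemma \ref{lem}). By hypothesis, almost every $z\in\spn(\bar{\Sigma})$ lies
in $O$ and satisfies $f(z)>0$ in Parts 1 and 3, and $f(z)<0$ in Part 2.

Let $\mu_{m}\in\spn(X)$ and $\sigma_{m}>0$ satisfy
$\delta_{m}=(\mu_{m}-\mu_{0})/\sigma_{m}\to 0$, and put
$\mathbf{U}_{m}=\delta_{m}+\Sigma_{m}^{1/2}\mathbf{G}$ with
$\mathbf{G}\sim N(0,I_{n})$. Almost surely no $\mathbf{U}_{m}$ lies in
$N^{\ast}$. Furthermore, $\mathbf{U}_{m}\to\bar{\Sigma}^{1/2}\mathbf{G}$, and
this limit has a density on $\spn(\bar{\Sigma})$. Hence $f(\mathbf{U}_{m})$
converges almost surely, to a positive limit in Parts 1 and 3 and to a
negative limit in Part 2. By bounded convergence,
\[
P_{\mu_{m},\sigma_{m}^{2}\Sigma_{m}}(W(C))
=\Pr\bigl(f(\mathbf{U}_{m})\geq 0\bigr)
\]
tends to $1$ and to $0$, respectively. Taking $(\mu_{m},\sigma_{m})$ equal to
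$(\mu_{0},\sigma)$, to $(\mu_{0}+(\mu_{1}-\mu_{0})/m,\sigma)$, and to
$(\mu_{1},m)$ gives (\ref{c1})--(\ref{c4}). The claim on biasedness follows
from (\ref{c4}). $\blacksquare$

\end{document}
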